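# All ${\cal N}=1$ Supersymmetric $G_2$-invariant Flows in M-theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

The known $G_2$-invariant membrane flows are lifts of domain walls of four-dimensional gauged supergravity. In this paper we determine all of them directly in eleven dimensions. Solutions with three-dimensional Poincaré symmetry and a $G_2$-invariant Killing spinor correspond locally to minimal surfaces in one explicit four-manifold of signature $(2,2)$. From this description we construct, at large radius, an infinite-dimensional family of smooth asymptotically $AdS_4\times S^7$ flows. It includes flows driven by a cubic superpotential, which the gauged supergravity does not contain. We also prove that a third supersymmetric $G_2$-invariant $AdS_4\times S^7$ vacuum exists, as numerical work had indicated, and that a mass deformation alone cannot flow to it.

## 1 Introduction

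Gauged ${\cal N}=8$ supergravity has an ${\cal N}=1$ vacuum with $G_2$ symmetry, whose 11-dimensional form is due to de Wit, Nicolai and Warner [1]. Ahn and Itoh [2] lifted the domain wall joining it to the $SO(8)$ vacuum. Their solutions are controlled by two scalars and a scale factor, all functions of one coordinate.

That lift is now a special case of the complete uplift formulae [3, 4], and the flow belongs to a larger family of four-dimensional flows [5]. These results all stay inside the gauged supergravity. Duboeuf, Galli, Malek and Samtleben [6] kept every $G_2$-singlet Kaluza-Klein mode and found new $AdS_4$ solutions numerically. Zhang [7] obtained BPS equations for $AdS_4$ solutions, assuming that the spinor has the same form as in the vacuum of [1]. He identified one of the numerical solutions, $G_2'$, as supersymmetric, and proposed that it is the endpoint of a cubic superpotential deformation. To our knowledge no 11-dimensional flow with this deformation has been constructed.

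In this paper we solve the supersymmetry conditions with no truncation. The closest precedent is the work of Nemeschansky and Warner [8], who embedded the ${\cal N}=2$ membrane flow in a family governed by a partial differential equation. Our starting point is the set of conditions of Martelli and Sparks [9], recalled in Section 2. A variational principle for those general conditions was recently given in [10]. In Section 3 we reduce them to a minimal surface problem. In Section 4 we construct the new flows and the third vacuum, and derive a selection rule for flows. Section 5 discusses what remains open.

Throughout we write
$$
ds_{11}^2=H^{-2/3}ds_3^2+H^{1/3}ds_8^2,\qquad G={\rm vol}_3\wedge dC+G_4, \tag{1.1}
$$
where $ds_3^2$ is flat and $H,C,G_4$ are defined on the 8-manifold. The flux obeys $dG=0$ and $d*G+\frac12G\wedge G=0$. Up to sign it is twice the field strength of [2].

## 2 The $G_2$-invariant flow and the supersymmetry conditions

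With unit $S^7$ radius, the flow of [2] is
$$
ds_{11}^2=a\,\xi^{4/3}(du^2+e^{2A}ds_3^2)+\xi^{-2/3}(a^{-2}\xi^2d\theta^2+\sin^2\theta\,ds_6^2),\qquad C=2e^{3A}\widetilde W. \tag{2.1}
$$
Here $\xi^2=a^2\cos^2\theta+b^2\sin^2\theta$, the functions $a,b,A$ of $u$ obey the four-dimensional flow equations, and $\widetilde W$ is the geometric superpotential of [2].

For a general background (1.1), split the internal Killing spinor into chiral parts, normalized by $|\epsilon_\pm|^2=1\pm s$. Put $c=\sqrt{1-s^2}$ and $N=H^{1/2}/c$. Where $c\ne0$, the spinors define a unit one-form $k$ and a $G_2$ structure $(\phi,\psi)$ orthogonal to it, with ${\rm vol}_7=\frac17\phi\wedge\psi$. By [9], supersymmetry is equivalent to
$$
d(k/N)=0,\qquad d({\rm vol}_7/N)=0,\qquad k\wedge d\psi=0, \tag{2.2}
$$
$$
N^2\,d\phi\wedge\phi=-2*d(N^2s), \tag{2.3}
$$
$$
C=s/H,\qquad G_4=-N^2(s+*)\,d(\phi/N). \tag{2.4}
$$
In the notation of [9], $e^{-3\Delta}=H$, $\sin\zeta=s$ and $K=-H^{1/2}k$, and the internal metric is $H\,ds_8^2$. The star is defined by $*\alpha\wedge\alpha=|\alpha|^2{\rm vol}_7\wedge k$.

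It is also shown in [9] that all field equations follow once $dG_4=0$ and the membrane component of the Maxwell equation hold.

On an open set with $s=1$ the conditions are different [9]. The metric $ds_8^2$ has a closed Cayley form, $C=1/H$, the flux $G_4$ is closed and lies in the $\mathbf{27}$ of $Spin(7)$, and $\nabla^2H=-\frac12|G_4|^2$. Parity reverses $s$, so we may work locally with $s>-1$.

## 3 The general $G_2$-invariant flow in M-theory

We take the background and the Killing spinor to be $G_2$-invariant, with generic orbit $S^6$. Invariance of the spinor is automatic for ${\cal N}<7$. The invariant forms on the unit $S^6$ are generated by $J$ and $\Omega=\Omega_++i\Omega_-$, with
$$
dJ=3\Omega_+,\qquad d\Omega_-=-2J^2,\qquad J^3=6\,{\rm vol}_6,\qquad \Omega_+\wedge\Omega_-=4\,{\rm vol}_6 .
$$

### 3.1 The 11-dimensional metric

Suppose first that $c\neq0$. Since $S^6$ has no invariant vector, the 8-manifold is a warped product over a surface $\Sigma$. The general invariant structure is
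$$
ds_8^2=r^2ds_6^2+e^2+k^2,\qquad \phi=r^2J\wedge e+\varrho_+,\qquad \psi=\tfrac12r^4J^2+\varrho_-\wedge e,
$$
where $\varrho_++i\varrho_-=r^3e^{i\chi}\Omega$ and $(e,k)$ is an orthonormal frame on $\Sigma$. On $\Sigma$ we use $\star e=k$, $\star k=-e$, the volume form $v=e\wedge k$, and the Laplacian $\Delta$.

The three conditions (2.2) become
$$
k=N\,dy,\qquad d(r^6\star dy)=0,\qquad dr=\cos\chi\,e+rp\,k. \tag{3.1}
$$
These define the functions $y$ and $p$. With $q=r^{-1}\sin\chi$, differentiation gives
$$
N\,d(\phi/N)=4p\,r^2J\wedge v+2q\,r^4J^2+\alpha\wedge\varrho_++\beta\wedge\varrho_-, \tag{3.2}
$$
where $\alpha=3pk-d\log N$ and $\beta=-d\chi-3qe$. Hence $d\phi\wedge\phi=r^6{\rm vol}_6\wedge(4\,d\chi+24qe)$. A one-form $f$ on $\Sigma$ has $*f=-r^6{\rm vol}_6\wedge\star f$, so (2.3) reads
$$
d\chi+6qe=\frac{\star\, d(N^2s)}{2N^2}. \tag{3.3}
$$

The variables $N,\chi,e,k$ are singular where $c=0$. We replace them by
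$$
T=N^2(1-s),\qquad \nu=N(p+q),\qquad h=r^4\nu,\qquad \mathbf e=\mathbf e_1+i\mathbf e_2=e^{i\chi}(e+ik).
$$
The last condition in (3.1) then gives the frame:
$$
\mathbf e_1=dr-r\nu\,dy,\qquad \mathbf e_2=\star\,\mathbf e_1. \tag{3.4}
$$
Write $dy=y_1\mathbf e_1+y_2\mathbf e_2$. Then $y_2-iy_1=e^{i\chi}/N$, and
$$
s=1-T|dy|^2,\qquad H=T(2-T|dy|^2),\qquad C=T^{-1}-H^{-1}. \tag{3.5}
$$

From (3.1) we have $d(e+ik)=d\log N\wedge(e+ik)+6pv$. Every real one-form $f$ obeys $\star f\wedge\mathbf e=if\wedge\mathbf e$ and is determined by $f\wedge\mathbf e$. Therefore (3.3) is equivalent to
$$
d\mathbf e=\tfrac12|dy|^2dT\wedge\mathbf e+6\nu(y_2-iy_1)\,v. \tag{3.6}
$$

We can also compute $d\mathbf e$ from (3.4). Define
$$
\Theta=r^{-3}dh+3\nu\mathbf e_1,\qquad \Theta_0=-\tfrac12(y_1dT+y_2\star dT),\qquad Z=\Theta-\Theta_0,
$$
and ${\cal R}=\Delta r-9(1-|dr|^2)/r$. Using $d(r\nu)=\Theta-6\nu\,dr+3r\nu^2dy$ and $d(r^6\star dy)=0$, we get
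$$
d\mathbf e_1=-\Theta\wedge dy+6\nu y_2v,\qquad d\mathbf e_2=({\cal R}-\langle\Theta,dy\rangle-6\nu y_1)\,v. \tag{3.7}
$$
Since $-\Theta_0\wedge(dy+i\star dy)=\frac12|dy|^2dT\wedge\mathbf e$, equation (3.6) is the same as
$$
Z\wedge dy=0,\qquad \langle Z,dy\rangle={\cal R}. \tag{3.8}
$$

### 3.2 The Bianchi identity and the Einstein-Maxwell equations

Put $\hat\phi=\phi/N$. In the new variables
$$
\hat\phi=-r^2J\wedge\star dy+r^3(y_2\Omega_++y_1\Omega_-),
$$
and (2.4) becomes $G_4=T\,d\hat\phi-N^2(1+*)\,d\hat\phi$.

The star exchanges $\frac12r^4J^2$ with $r^2J\wedge v$, and $*(f\wedge\varrho_\pm)=\mp\star f\wedge\varrho_\mp$. By (3.3), $\alpha+\star\beta=3(p+q)k-dT/(2N^2)$. Inserting (3.2), we find
$$
\begin{aligned}
G_4={}&d(T\hat\phi)-2hJ^2+r^3(\Theta_0-3\nu\mathbf e_1)\wedge\Omega_-\\
&-r^3\star(\Theta_0+3\nu\mathbf e_1)\wedge\Omega_++r^2(\langle dy,dT\rangle-4\nu)\,v\wedge J .
\end{aligned}\tag{3.9}
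$$

The $J^2$ component of $dG_4=0$ is $Z=0$. The $\Omega_-$ component is then automatic. The $\Omega_+$ component is
$$
{\cal B}\equiv{\rm div}\,B-3r^2(\langle dy,dT\rangle-4\nu)=0,\qquad B=dh+6\nu r^3\mathbf e_1 .
$$
When these hold, the flux has the potential
$$
G_4=d\left(T\hat\phi+h\,\Omega_-+\tfrac13\star B\wedge J\right). \tag{3.10}
$$
In view of (3.8), supersymmetry and the Bianchi identity are together equivalent to
$$
d(r^6\star dy)=0,\qquad {\cal R}=0,\qquad Z=0,\qquad {\cal B}=0. \tag{3.11}
$$

The remaining Maxwell equation follows from these. Let ${\cal E}_{MN}=0$ denote the Einstein equation and put ${\cal Q}=*(d*G+\frac12G\wedge G)$. When $dG=0$, integrability of the Killing spinor equation [11] says that ${\cal E}_{MN}\Gamma^N\epsilon$ is a fixed nonzero multiple of
$$
{\cal Q}_{PQR}\left(\Gamma_M{}^{PQR}-6\delta_M^P\Gamma^{QR}\right)\epsilon .
$$
By Section 2, only ${\cal Q}_{012}$ can be nonzero. Taking $M$ along the membrane, we see that ${\cal Q}_{012}\Gamma^{012}\epsilon$ is a multiple of $\epsilon$. The matrix $\Gamma^{012}$ is the internal chirality and both chiral parts of $\epsilon$ are nonzero, so ${\cal Q}_{012}=0$.

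Now consider an open set with $s=1$. An invariant Cayley form is
$$
\Phi=\tfrac12r^4J^2+r^2J\wedge v+r^3\,{\rm Im}(\Omega\wedge\mathbf e)
$$
for some orthonormal frame $\mathbf e$. It is closed exactly when $\mathbf e_1=dr$ and $d\mathbf e_2=0$.

The invariant self-dual four-forms span three dimensions, one in each of $\mathbf 1$, $\mathbf 7$ and $\mathbf{27}$. The one in the $\mathbf{27}$ is (3.9) with $dy=0$, and it has $|G_4|^2=168\nu^2$. Thus this case is again described by (3.4), (3.5) and (3.11), now with $y$ constant and with the additional equation $\nabla^2T=-42\nu^2$.

### 3.3 The general solution: minimal surfaces in four dimensions

On the space with coordinates $(r,y,T,h)$, $r>0$, consider the metric
$$
\boxed{\;{\cal G}=r^6\,dy\,dT+2\,(r^3dr-h\,dy)\,dh+\frac{6h}{r^4}\,(r^3dr-h\,dy)^2\;} \tag{3.12}
$$
It equals $r^6(dy\,dT+2\,\mathbf e_1\Theta)$, so its signature is $(2,2)$.

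In a complex coordinate $x$ on $\Sigma$ we have $\partial_xy=(y_1-iy_2)(\mathbf e_1)_x$. The $(2,0)$ part of the pullback of ${\cal G}$ is therefore $2r^6(\mathbf e_1)_xZ_x$. Hence $Z=0$ says precisely that the map from $\Sigma$ is conformal.

Next we vary the Dirichlet energy of the map.

- Varying $T$ gives $d(r^6\star dy)=0$.
- Varying $h$ then gives ${\cal R}=0$.
- Varying $r^4/4$ gives the Euler-Lagrange expression $-2{\cal B}$.
- Varying $y$ gives $-{\rm div}(r^6dT-2hB)$.

For $Z=0$ the last expression equals $2h{\cal B}-r^6{\cal T}$, where
$$
{\cal T}=\nabla^2T-\tfrac12|dy|^2|dT|^2-6\nu\langle dy,dT\rangle+42\nu^2 \tag{3.13}
$$
and $\nabla^2$ is the Laplacian of $ds_8^2$.

For a conformal map, the Euler-Lagrange expressions contracted with the differential of the map sum to zero. Given the first three equations of (3.11), this identity reads
$$
r^6\,{\cal T}\,dy+2r^3\,{\cal B}\,\mathbf e_1=0. \tag{3.14}
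$$
So ${\cal T}=0$ implies ${\cal B}=0$, and the converse holds where $dy\neq0$. For constant $y$, ${\cal T}=0$ is the additional equation of Section 3.2. In both cases the full system says that the map is conformal and harmonic.

The two cases cover a dense open set, and all quantities extend smoothly to its complement. Indeed $\Phi$ is, up to sign, the Cayley form of a unit chiral spinor $\hat\epsilon$, and the Killing spinor has
$$
\epsilon_+=\sqrt{1+s}\,\hat\epsilon,\qquad \epsilon_-=\pm T^{1/2}\,dy\cdot\hat\epsilon .
$$
The function $h$ can be read from the $J^2$ component of $G_4$. The equations therefore hold everywhere by continuity.

We have proved our main result. *Let $(r,y,T,h)$ be a conformal harmonic map from a Riemann surface to (3.12), with $\mathbf e_1\ne0$, $T>0$ and $T|dy|^2<2$. Then*
$$
ds_8^2=r^2ds_6^2+\mathbf e_1^2+\mathbf e_2^2,
$$
*together with (1.1), (3.4), (3.5) and (3.10), is a supersymmetric solution of 11-dimensional supergravity. Conversely, every $G_2$-invariant solution (1.1) with a $G_2$-invariant Killing spinor is locally of this form, up to parity.*

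Such maps are minimal surfaces wherever the induced metric is nondegenerate. The first half of the statement holds with $S^6$ replaced by any nearly Kähler six-manifold.

**Smoothness on the axis.** Let $(\rho,z)$ be conformal coordinates near a boundary $\rho=0$ of $\Sigma$, with $\star d\rho=dz$. Suppose that $r/\rho>0$, $y$, $T$ and $\nu$ are smooth and even in $\rho$. Then $\mathbf e_1=E_1d\rho+E_2dz$ with $E_1$ even, $E_2$ odd, and $E_1=r/\rho$ on the boundary. So $ds_8^2$ is smooth on $\mathbb R^7\times\mathbb R$.

Moreover $y_1$ is odd, $y_2$ is even, and $y_2=(\rho/r)\,\partial_zy$ on the boundary. The potential in (3.10) is then a combination, with even coefficients, of the smooth forms
$$
d(\rho^3J),\qquad \rho^3J\wedge\rho\,d\rho,\qquad \rho^3J\wedge dz,\qquad \rho^4\Omega_- .
$$
The solution is therefore smooth where $S^6$ shrinks.

**The meaning of $y$.** A probe membrane has the potential $H^{-1}-C=|dy|^2/(1+s)$, so $y$ plays the role of the ${\cal N}=1$ superpotential. The flow (2.1) has
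$$
r^2=a^{1/2}e^A\sin^2\theta,\qquad T^{-1}=e^{3A}(a^{3/2}\xi^2+2\widetilde W),\qquad y=\pm\tfrac14e^{2A}\sqrt{ab-1}\,(8\cos^2\theta-1). \tag{3.15}
$$
In the ultraviolet this $y$ is a quadratic harmonic polynomial, which is the mass term.

## 4 Flows and vacua outside the gauged supergravity

### 4.1 The flows with a cubic superpotential

Take $\rho=R\sin\theta$ and $z=R\cos\theta$ with $R\ge1$. Put $r=\rho F$ and $\Lambda^2=E_1^2+E_2^2$. Let $\nabla$ be the flat gradient and $\Delta_d=\partial_\rho^2+(d-2)\rho^{-1}\partial_\rho+\partial_z^2$. The equation for $y$, ${\cal R}=0$ and ${\cal T}=0$ become
$$
\begin{aligned}
\Delta_8y&=-6F^{-1}\nabla F\cdot\nabla y,\\
\Delta_4F&=9\nu\left(F\nu|\nabla y|^2-2F\rho^{-1}\partial_\rho y-2\nabla F\cdot\nabla y\right),\\
\Delta_8T&=-6F^{-1}\nabla F\cdot\nabla T+\tfrac12\Lambda^{-2}|\nabla y|^2|\nabla T|^2+6\nu\nabla y\cdot\nabla T-42\Lambda^2\nu^2 .
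\end{aligned}\tag{4.1}
$$
The condition $Z=0$ is
$$
d(r^7\nu)=\varpi,\qquad \varpi=r^6\Theta_0+3r^7\nu^2dy. \tag{4.2}
$$
The solution $y=\nu=0$, $F=1$, $T=\frac12R^{-6}$ is $AdS_4\times S^7$.

As free data we choose the harmonic functions
$$
y_0=g\,(7z^3-3z\rho^2)+m\,(7z^2-\rho^2)+y_-,\qquad T_0=\tfrac12R^{-6}+T_-. \tag{4.3}
$$
Here $y_-=O(R^{-6})$ and $T_-=O(R^{-7})$ are arbitrary axisymmetric harmonic functions.

For small $(g,m,y_-,T_-)$, Appendix B solves (4.1), the radial component of (4.2), and the angular component of (4.2) at $R=1$. The solution satisfies
$$
y=y_0+O(R^{3/2}),\quad T=T_0+O(R^{-13/2}),\quad F=1+O(R^{-3/2}),\quad \nu=O(R^{-5}). \tag{4.4}
$$

It remains to obtain the angular component for $R>1$. Appendix A shows that the first two equations of (4.1) imply
$$
d(r^6Z)=\tfrac12r^6y_2{\cal T}\,v+\omega\wedge r^6Z \tag{4.5}
$$
for a continuous one-form $\omega$. Since ${\cal T}=0$ and $Z_R=0$, this is a homogeneous linear radial equation for $r^6Z_\theta$. The initial value is zero, so $Z=0$ everywhere. Then (3.14) gives ${\cal B}=0$.

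The angular component of (4.2) is now a Volterra equation which makes $\nu$ as regular as the first derivatives of $y,T,F$. Elliptic regularity for (4.1) then gives smoothness for $R>1$, including on the axis. By (4.4), $T|dy|^2$ is small and $O(R^{-2})$, $HR^6\to1$, and $ds_8^2$ approaches the flat metric.

We conclude that *every sufficiently small choice of $(g,m,y_-,T_-)$ determines an exact supersymmetric flow which is smooth on $\{R>1\}\times S^7$ and asymptotic to $AdS_4\times S^7$. The flow depends analytically on the data.*

The symmetry $(r,y,T,h)\to(\lambda r,\lambda^4y,\lambda^{-6}T,h)$ extends the result to arbitrary $g$ and $m$, at sufficiently large $R$.

To first order in the data, $ds_8^2$ is flat, $y=y_0$ and $T=T_0$. At this order the only redundancy is a translation of $z$, so the family is infinite-dimensional. For $g\ne0$ the function $y$ grows cubically, unlike (3.15). These are solutions with the deformation proposed in [7].

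### 4.2 The supersymmetric $AdS_4$ vacua

Consider a smooth $AdS_4\times S^7$ vacuum with nonzero Freund-Rubin flux. The dilatation fixes the dependence of the spinor bilinears on the radial coordinate $\tau$. After a rescaling, and a parity transformation if necessary,
$$
C=e^{3\tau},\quad H=se^{-3\tau},\quad ds_\Sigma^2=s^{-1}e^\tau(d\tau^2+dt^2),\quad r=e^{\tau/2}w(t),\quad y=y_*+e^{2\tau}Y(t),
$$
with $\star dt=d\tau$. The relation $|dy|^2=c^2/H$ gives $s=(1+Y'^2+4Y^2)^{-1/2}$. The case $Y\equiv0$ is the round sphere. Otherwise, put $\lambda=w'/w$ and
$$
2Y+iY'=\frac cs\,e^{i\eta},\qquad Q+iP=e^{i\eta}\left(\lambda+\frac i2\right).
$$
Up to a common factor, $Q$ and $P$ are the components of $d\log r$ along $e$ and $k$.

By (2.4) and (3.2), the $v\wedge J$ term of $G_4$ has coefficient $-4Nr^2(q+sp)$. It must vanish by $AdS_4$ invariance. Hence
$$
e^{i\chi}=\Gamma,\qquad \Gamma\equiv ws^{1/2}(Q-isP).
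$$
The equation for $y$ and ${\cal R}=0$ now reduce to
$$
Y''+6\lambda Y'+10Y=0,\qquad \frac{w''}{w}=-\frac14-\frac{9(\lambda Y'+Y)^2}{1+Y'^2+4Y^2}. \tag{4.6}
$$
The second equation is $\lambda'=-\lambda^2-\frac14-9c^2P^2$. With $\sigma=\frac32+6P\cos\eta$, the two equations imply
$$
\begin{aligned}
\eta'&=-2-6P\cos\eta, & s'&=6sc^2P\sin\eta,\\
P'&=-\sigma Q-P(\lambda+9c^2P\sin\eta),\qquad & Q'&=\sigma s^2P-Q(\lambda+3c^2P\sin\eta).
\end{aligned}\tag{4.7}
$$

**Sufficiency of (4.6).** Take a solution of (4.6) with $w$ odd and $Y$ even about each end of an interval. From (4.7), $\Gamma'=is\sigma\Gamma$. We may therefore rescale $w$ so that $|\Gamma|=1$, and define $\chi$ by $e^{i\chi}=\Gamma$.

The two components of (3.3) are $\chi'=s\sigma$ and $s'=6sc^2P\sin\eta$, and both hold. Then (3.8) gives $Z=0$, and (4.5) gives $y_2{\cal T}=0$. The function $y_2$ is a nonzero multiple of $Q$, which is analytic and not identically zero. So ${\cal T}=0$, and ${\cal B}=0$ by (3.14). The solution is smooth at both ends by Section 3.3.

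Finally, $i_{\partial_\tau}G_4$ is closed and has no $J$ term, so it is a constant multiple of $\Omega_+$. Smoothness forces the constant to vanish. The flux is therefore $AdS_4$-invariant.

**Existence of a third vacuum.** We use a shooting argument, with $w(0)=Y'(0)=0$, $w'(0)=1$ and $Y(0)=Y_0\geq0$. The first equation of (4.6) integrates to
$$
\frac{Y'}t=-10\int_0^1\frac{w(xt)^6}{w(t)^6}\,Y(xt)\,dx .
$$
With this formula, (4.6) is a contraction for $Y/Y_0$ and $w'$ among even holomorphic functions on a small disc. The solution is unique and depends continuously on $Y_0$, including at $Y_0=0$.

While $\lambda>0$ it decreases, with $\lambda'\le-\lambda^2-\frac14$, and the linear equation for $Y$ cannot blow up. So $\lambda$ reaches zero transversally at some $t_*$, and $\eta(t_*)$ is continuous in $Y_0$. At each zero of $Y$ we have $\eta'=-2$, so $\eta$ counts the zeros.

Two cases are explicit.

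- At $Y_0=0$, $w=2\sin(t/2)$ and $Y/Y_0$ is the zonal harmonic of degree four on $S^7$. Hence $\eta(t_*)=-2\pi$.
- At $Y_0=7/\sqrt{20}$, put $x=\sqrt{5/8}\,t$. The solution is $w\propto\sin x$ and $Y=(8\cos^2x-1)/\sqrt{20}$. To check this, note that $(\lambda Y'+Y)^2=\frac1{20}(1+2\cos^2x)^2$ and $s^{-2}=\frac65(1+2\cos^2x)^2$. This is the vacuum of [1], and $\eta(t_*)=-\pi$.

Some intermediate $Y_0$ therefore has $\eta(t_*)=-3\pi/2$, which means $Y(t_*)=w'(t_*)=0$. Reflecting $w$ evenly and $Y$ oddly about $t_*$ gives a smooth vacuum in which $Y$ has three zeros.

**The possible numbers of zeros.** Let $Y\not\equiv0$ have $n$ zeros in a smooth vacuum. Then $n\ge1$, because $\int w^6Y\,dt=0$. The angle $\eta$ runs from $0$ to $-n\pi$. It has slope $-5/7$ at both ends, and slope $-5$ at any interior multiple of $\pi$.

If $n=1$, then $\sin\eta<0$ in the interior, and $P$ runs from $-3/14$ to $3/14$. But at a zero of $P$, (4.7) gives $P'=3/(4\sin\eta)<0$. This is a contradiction.

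For the upper bound, define $\vartheta\in(0,\pi)$ by $\lambda=\frac12\cot\vartheta$. Then
$$
\vartheta'=\tfrac12+18c^2P^2\sin^2\vartheta,\qquad \eta'=f(\eta,\vartheta)\equiv-2-3\cos^2\eta-3\cot\vartheta\sin\eta\cos\eta .
$$
Let $\bar\eta(\vartheta)$ be the angle of the $Y_0=0$ solution. It ends at $-4\pi$ and obeys $d\bar\eta/d\vartheta=2f(\bar\eta,\vartheta)$. Moreover $f(\bar\eta,\vartheta)<0$. Indeed the harmonic is a product of factors $\cos\vartheta-x_i$ with $|x_i|<1$, and $\log|\cos\vartheta-x_i|$ is strictly concave.

The difference $\delta=\eta-\bar\eta$ therefore obeys
$$
\frac{d\delta}{d\vartheta}=A_1\delta+A_0,\qquad A_0=f(\bar\eta,\vartheta)\left(\frac1{\vartheta'}-2\right)\ge0,
$$
where $\vartheta'A_1$ is the mean of $\partial_\eta f$ between $\bar\eta$ and $\eta$. Near $\vartheta=0$ we have $A_1<0$ and $A_0>0$, and $\delta(0)=0$. It follows that $\delta>0$ on $(0,\pi)$, so $n\le4$. If $n=4$, then $A_1>0$ near $\pi$, and $\delta$ could not tend to zero.

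Thus *every such vacuum other than the round one has $n=2$ or $n=3$, and both values occur.* The vacuum with $n=3$ is distinct from the two analytic ones. The numerical searches [6, 7] find one further supersymmetric vacuum, so we expect it to be $G_2'$.

### 4.3 A selection rule for the flows

Consider a flow that is smooth on $\mathbb R\times S^7$. In the infrared, assume that $e^{-2\tau}(y-y_*)$ converges uniformly to the function $Y$ of a vacuum with $n_{IR}\ge2$ zeros. In the ultraviolet, assume that $y-y_*$, divided by a positive function of the radius, converges in $C^1$ to a function with $n_{UV}$ simple zeros. For (4.4), $n_{UV}=3$ if $g\ne0$, and $n_{UV}=2$ if $g=0$ and $m\neq0$.

The function $y$ is harmonic on the 8-manifold. Near the infrared end, $y-y_*$ has $n_{IR}+1$ sectors of alternating sign. The component of $\{y\ne y_*\}$ containing any one sector must reach the ultraviolet end. Otherwise $|y-y_*|$ would attain a positive interior maximum on it.

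We can therefore join each sector to a distant ultraviolet slice by a path on which the sign is fixed. Neighbouring paths have opposite signs and cannot meet. Since $\Sigma$ is a strip, the paths arrive in their original order. Hence $y-y_*$ changes sign at least $n_{IR}$ times on that slice.

This proves that *$n_{IR}\le n_{UV}$. In particular, neither the mass deformation of the $SO(8)$ point nor the vacuum of [1] can flow in this way to a vacuum with $n=3$, whichever higher Kaluza-Klein modes are excited.*

## 5 Discussions

We have replaced the finite-dimensional family of [2] by the general local solution with the same symmetry. Every such flow is a conformal harmonic map to (3.12), and the metric, flux and Killing spinor are explicit in terms of the map. This gave an infinite-dimensional family of new flows, an analytic existence proof for a third vacuum, and a constraint on which vacua can be joined.

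Two points are not settled here. First, the flows of Section 4.1 are constructed only at large radius. We have not shown that any flow with $g\neq0$ continues to an infrared fixed point. The selection rule allows the flow to $G_2'$ proposed in [7], and constructing it is now a boundary value problem for a minimal strip in (3.12). Second, we have not proved that the vacua with $n=2$ and $n=3$ are unique.

## Appendix A The integrability condition

We derive (4.5), assuming only $d(r^6\star dy)=0$ and ${\cal R}=0$. The symbol $\simeq$ denotes equality up to terms linear in $Z$ with continuous coefficients. By (3.7), equation (3.6) holds in this sense.

Put $\Upsilon=y_2+iy_1$, so that $dy+i\star dy=-i\Upsilon\mathbf e$. The equation for $y$ gives $d(\Upsilon\mathbf e)=6r^{-1}\langle dr,dy\rangle v$. Using (3.6) and $\langle dr,dy\rangle=y_1+r\nu|dy|^2$, we obtain
$$
d\Upsilon\wedge\mathbf e\simeq6r^{-1}y_1v-\tfrac12|dy|^2\Upsilon\,dT\wedge\mathbf e .
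$$
In real form this is
$$
dy_1-\star dy_2\simeq-6r^{-1}y_1\mathbf e_1+\tfrac12|dy|^2(y_2\star dT-y_1dT).
$$
It follows that
$$
r^{-6}d(r^6\Theta_0)\simeq-3\nu y_1\,dy\wedge dT+y_2\left(\tfrac14|dy|^2|dT|^2-\tfrac12\nabla^2T\right)v .
$$
From $d(r^7\nu)=r^6\Theta+3r^7\nu^2dy$ we also have
$$
r^{-6}d(3r^7\nu^2)\wedge dy\simeq3\nu y_1\,dy\wedge dT+y_2\left(3\nu\langle dy,dT\rangle-21\nu^2\right)v .
$$
Adding the two gives $d\varpi\simeq-\frac12r^6y_2{\cal T}v$. Since $r^6Z=d(r^7\nu)-\varpi$, this is (4.5).

## Appendix B The solution at large radius

Let $C^j_\delta$ be the Banach space of functions on $R\ge1$, even in $\rho$, whose $C^{j,1/2}$ norms on the rescaled annuli $R\sim2^i$ are $O(2^{i\delta})$. We may regard them as axisymmetric functions on $\mathbb R^4$ or $\mathbb R^8$. For non-integer $\delta$, the flat Laplacians $\Delta_d:C^4_\delta\to C^2_{\delta-2}$ have bounded right inverses [12]. The data (4.3) are measured by $|g|$, $|m|$ and the norms of $y_-\in C^4_{-6}$ and $T_-\in C^4_{-7}$.

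Write $y=y_0+\ell z+\hat y$ and $T=T_0+\hat T$. The unknowns are
$$
\hat y\in C^4_{3/2},\qquad F-1\in C^4_{-3/2},\qquad \hat T\in C^4_{-13/2},\qquad \nu\in C^2_{-5},\qquad \ell\in\mathbb R .
$$
Division by $\rho$ takes odd functions to even ones at the cost of one derivative and one unit of weight. The right-hand sides of (4.1) therefore lie in $C^2_{-1/2}$, $C^2_{-4}$ and $C^2_{-19/2}$. These are contained in the required spaces. Our first three equations set $\hat y$, $F-1$ and $\hat T$ equal to the right inverses applied to these right-hand sides.

The parities in Section 3.3 show that $\rho^{-7}\varpi_R\in C^2_{-6}$ and that $\rho^{-6}\varpi_\theta$ is even. Define
$$
\kappa=\int_0^\pi\varpi_\theta(1,\theta)\,d\theta\Big/\int_0^\pi\sin^6\theta\,d\theta .
$$
Our last two equations are $\kappa=0$ and
$$
\nu=r^{-7}\left[\int_0^\theta\left(\varpi_\theta(1,\theta')-\kappa\sin^6\theta'\right)d\theta'+\int_1^R\varpi_R(R',\theta)\,dR'\right].
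$$
The first integral is $\sin^7\theta$ times an even function at both poles. The second is $\rho^7$ times an element of $C^2_{-5}$. So the right-hand side lies in $C^2_{-5}$. The five equations define an analytic map between Banach spaces near $AdS_4\times S^7$.

At that solution, the derivative with respect to the unknowns is triangular.

1. The sources for $\hat y$ and $F$ are at least quadratic, so these two equations linearize to the identity.
2. The linear part of $\varpi$ involves only $y$, and $\varpi_\theta=-\frac32\sin^6\theta\,\partial_zy$. Hence $\kappa$ linearizes to $-\frac32\ell$ plus a term in $\hat y$.
3. The equation for $\nu$ linearizes to the identity plus terms in $\hat y$ and $\ell$.
4. The equation for $\hat T$ linearizes to the identity plus a term in $F-1$.

The derivative is therefore invertible. The implicit function theorem gives a solution that is analytic in the data and satisfies (4.4). The mean of $\partial_zy_0$ over the unit sphere is zero, so $\ell$, $\hat y$, $F-1$ and $\hat T$ all vanish to first order in the data.
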